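\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{{\mathbf A}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\FT}{{\rm FT}}
\newcommand{\Spec}{{\rm Spec}\,}

\begin{document}

\title{Wild ramification and\\ the nearby cycles of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

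\begin{abstract}
We prove that every constructible complex with coefficients in a
finite field, on an affine space of any dimension in characteristic
$p>0$, is the nearby cycles complex of a locally constant complex in
characteristic $0$. No condition is imposed on its ramification or on
its support. The main step is to deform the complex, in characteristic
$p$, to a locally constant complex on the complement of a smooth divisor.

We deduce the same statement locally on every smooth scheme, and we
prove a version for $\ell$-adic perverse sheaves. Examples show that
lifting can fail on a smooth projective surface and at a node.
\end{abstract}

Let $k$ be an algebraically closed field of characteristic $p>0$ and
$\Lambda$ be a finite field of characteristic $\ell\neq p$ containing a
primitive $p$-th root of unity. Let $K$ be an algebraically closed field
with a non-trivial valuation, with valuation ring $\OO$, maximal ideal
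$\m$ and residue field $k$. The characteristic of $K$ may be $0$ or $p$.
For a scheme $X$ of finite presentation over $\OO$, the nearby cycles
functor $\Psi$ takes constructible complexes of $\Lambda$-modules on
$X_K$ to constructible complexes on $X_k$. We ask which complexes arise
in this way.

For the affine space, we show in Theorem \ref{thmmain} that all of them do,
and that locally constant complexes suffice to produce them. Namely, for every
constructible complex $\F$ on $\A^n_k$, there exist a polynomial
$f\equiv1\bmod\m$ and a {\em locally constant} complex $\cP$ on the
complement of the hypersurface $f=0$ in $\A^n_K$ such that
$$\Psi\cP\simeq\F.$$
The hypersurface does not meet the closed unit polydisc. If $\F$ is
perverse, then $\cP$ is a local system placed in degree $-n$. For
instance, every perverse sheaf on $\A^n$ over $\bar{\mathbf F}_p$ is
the reduction of a representation of the fundamental group of a complex
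hypersurface complement. The morphisms among any finite number of complexes
can be lifted at the same time. We obtain a local statement on an arbitrary
smooth scheme in Theorem \ref{thmloc}. For $\ell$-adic perverse sheaves,
we construct a lifting on the henselian polydisc in Theorem \ref{thmadic}.

In \cite{Sa1}, Saito attaches a characteristic cycle to a locally constant
sheaf whose ramification along a divisor is non-degenerate, guided by the
theory of constructible sheaves on complex manifolds. This analogy has since
been extended to all constructible complexes in \cite{Be}, \cite{Sa2} and
\cite{SXY}. The theorem above shows that, locally, sheaves in characteristic
$p$ are actual specializations of sheaves in characteristic $0$. We also
see how much the non-degeneracy condition excludes. By Corollary \ref{corbd},
every perverse sheaf on $\A^n$ occurs on the boundary for some locally constant
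sheaf ramified along a single hyperplane in $\A^{n+1}$.
Nearby cycles of locally constant sheaves are studied in \cite{HT} from
another side, namely that of bounds for the ramification of the monodromy.

For varieties and for coverings, the lifting problem has a negative answer
in general \cite{Se}, \cite{CGH}. Cyclic coverings of curves lift, by the work
of Obus--Wewers \cite{OW} and Pop \cite{Pop}, and every Galois covering of
curves lifts if singularities are allowed, by Garuti \cite{Gar}. Our liftings
escape the known obstructions because they preserve neither the rank nor
the support: the surplus is so wildly ramified along the closed fiber that
it has no nearby cycles. In particular, the support of $\F$ may be any
affine variety, liftable or not. The method does not control the nearby cycles
at infinity, and we leave open whether every complex on $\PP^n_k$ lifts.
Examples \ref{exproj} and \ref{exnode} show that lifting fails for some
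smooth projective schemes and for some singular affine ones.

The proof has three steps. In Theorem \ref{thmsm}, we deform $\F$ to a locally
constant complex without leaving characteristic $p$. This uses the Fourier
transform \cite{KL}, \cite{La2} twice and rests, as does the local acyclicity
theorem of \cite{Sa1}, on the theorem of Deligne--Laumon \cite{La1}.
In Proposition \ref{prlc}, we lift a locally constant complex. We lift a
covering that has too many sheets and remove the unwanted ones by a Kummer
sheaf, using the equation of Sekiguchi--Oort--Suwa \cite{SOS}. Finally, we
combine the two specializations into one by the results of Hansen--Scholze
\cite{HS}. The plan of deforming in characteristic $p$ before lifting is
that of Pop's proof of the Oort conjecture \cite{Pop}.

\tableofcontents

\section{Preliminaries}

Schemes are quasi-compact and separated, and $\ell$ is invertible on them.
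We write $D(X)=D^b_c(X,\Lambda)$ and all functors are derived. A complex is
{\em locally constant} if its cohomology sheaves are so. Such complexes
form a full subcategory $D_{\rm lc}(X)\subset D(X)$. A domain is
{\em absolutely integrally closed} if it is normal and its fraction
field is algebraically closed. We assume $n\geqq1$ throughout.

\subsection{Local acyclicity and nearby cycles}

Let $X\to S$ be a morphism of finite presentation. We say that $\F\in D(X)$
is ULA over $S$ if $X\to S$ is universally locally acyclic relatively to $\F$.
We use the following facts, for which we refer to \cite{TF} and to
\cite[Sections 3 and 4]{HS}.

\begin{itemize}
\item[(A1)] The property is \'etale local on $X$ and is stable under
base change, cones and proper push-forward over $S$. If $\F$ is ULA over $S$
and $\G\in D(X')$ is ULA over $X$, then $\G\otimes\F|_{X'}$ is ULA over $S$.
Locally constant complexes on a smooth $S$-scheme are ULA. For $X=S$, ULA
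means locally constant. Over a field, every complex is ULA.
\item[(A2)] A complex is ULA if it becomes so after every base change to
an absolutely integrally closed valuation ring.
\item[(A3)] Let $A$ be a filtered colimit of rings $A_i$ and let $X$ be
defined over one of them. Then the category of ULA complexes on $X_A$ over $A$
is the colimit of the categories of ULA complexes on $X_{A_i}$ over $A_i$.
\item[(A4)] (\cite[Theorem 4.1]{HS}) Let $S$ be the spectrum of an absolutely
integrally closed valuation ring $V$ and $j\colon X_\eta\to X$ be the generic
fiber. Then $j^*$ is an equivalence from the category of ULA complexes to
$D(X_\eta)$, with inverse $j_*$.
\end{itemize}

In the situation of (A4), let $i\colon X_s\to X$ be the closed fiber. The
nearby cycles functor is $\Psi_V=i^*j_*\colon D(X_\eta)\to D(X_s)$. Thus
\begin{equation}
\Psi_V(\F|_{X_\eta})=\F|_{X_s}\qquad\text{if $\F$ is ULA over $V$.}
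\label{eqPsi}
\end{equation}
The functor $\Psi_V$ commutes with smooth pull-back, with proper push-forward
and with the tensor product by a locally constant complex on $X$. It is exact
for the perverse $t$-structures \cite[Section 6]{HS}. We write $\Psi=\Psi_\OO$.

\begin{lm}\label{lmtr}
Let $R$ be an absolutely integrally closed valuation ring and $\mathfrak p$
be a prime ideal. Set $W=R_{\mathfrak p}$ and $V=R/\mathfrak p$. For a scheme
of finite presentation over $R$, we have $\Psi_R\simeq\Psi_V\circ\Psi_W$.
\end{lm}

\begin{proof}
Extend a complex on the generic fiber to a ULA complex over $R$ and apply
(\ref{eqPsi}) to its base changes to $W$ and to $V$.
\end{proof}

\begin{lm}\label{lmj}
Let $A$ be an absolutely integrally closed domain, $t\in A$ be non-zero
and $\F\in D(X)$ be ULA over $S=\Spec A$. For the open immersion
$j\colon X[1/t]\to X$, the morphism $\F\to j_*j^*\F$ is an isomorphism.
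\end{lm}

\begin{proof}
Let $x$ be a geometric point of $X$ with image $s$ in $S$. By local
acyclicity \cite[Theorem 4.4]{HS}, the direct image of $\F$ by the morphism
$X_{(x)}\to S_{(s)}$ of strict localizations is the constant complex $\F_x$.
Hence $(j_*j^*\F)_x=R\Gamma(S_{(s)}[1/t],\F_x)$. The scheme $S_{(s)}[1/t]$ is
irreducible and its local rings are strictly henselian. So its \'etale cohomology
with constant coefficients is the Zariski cohomology, and we obtain $\F_x$.
\end{proof}

\subsection{Fourier transform}

Fix a non-trivial character $\psi\colon{\mathbf F}_p\to\Lambda^\times$. For a
function $u$ on a scheme over $k$, let $\LL(u)$ be the Artin--Schreier sheaf
defined by $s^p-s=u$ and $\psi$. For a scheme $S$ over $k$, the Fourier transform
$$\FT\colon D(\A^n_S)\to D(\A^n_S),\qquad
\FT(\M)={\rm pr}_{2!}({\rm pr}_1^*\M\otimes\LL(x\cdot\xi))[n]$$
commutes with base change in $S$. It is an equivalence, and $\FT^{-1}$ differs
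from $\FT$ by a change of sign in the coordinates and a Tate twist.
Over a field, it preserves perverse sheaves \cite[Section 1]{La2}.

\begin{lm}\label{lmFT}
The functors $\FT$ and $\FT^{-1}$ preserve the complexes that are ULA over $S$.
\end{lm}

\begin{proof}
By (A2), we may assume that $S$ is as in (A4). It is enough to treat the partial
transform in one variable. Set $Y=\A^{n-1}_S$ and let $\M$ be a ULA complex on
$Y\times\A^1$. By (A4), it is the restriction of a ULA complex $\bar\M$
on $Y\times\PP^1$. The extension by zero $\bar\LL$ of $\LL(x\xi)$ to
$\PP^1\times\A^1$ is ULA over $\PP^1$ by \cite[Th\'eor\`eme 2.4.4]{KL}.
By (A1), the complex $\bar\M\otimes\bar\LL$ on $Y\times\PP^1\times\A^1$ and its
direct image on $Y\times\A^1$ are ULA over $S$. Since $\bar\LL$ vanishes at
$x=\infty$, this direct image is the partial transform of $\M$, up to shift.
\end{proof}

\subsection{A parameter of infinitesimal valuation}\label{ssR}

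Let $\Omega$ be an algebraic closure of $K(t)$ and $W$ be a valuation ring of
$\Omega$ extending the Gauss valuation of $K(t)$. The residue field $L$ of $W$
is an algebraic closure of $k(t)$. Let $V$ be a valuation ring of $L$
dominating $k[t]_{(t)}$ and $R\subset W$ be the inverse image of $V$. Then $R$
is a valuation ring of $\Omega$ dominating $\OO$, with residue field $k$. The
maximal ideal $\mathfrak p$ of $W$ is a prime ideal of $R$ and we have
$$R/\mathfrak p=V,\qquad R_{\mathfrak p}=R[1/t]=W.$$

For a non-zero element $\varpi\in\m$, set $B_\varpi=\OO[t,\varpi/t]\subset R$.
The center of $R$ on $B_\varpi$ is the maximal ideal $(\m,t,\varpi/t)$. Let
$A_\varpi\subset R$ be the local ring, at the center of $R$, of the integral
closure of $B_\varpi$ in $\Omega$. It is an absolutely integrally closed
domain with fraction field $\Omega$ and residue field $k$.

\begin{lm}\label{lmR}
{\rm 1.} The ring $R$ is the filtered union of the rings $A_\varpi$.

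{\rm 2.} For every non-zero $a\in A_\varpi$, there exists a local morphism
$\varphi\colon A_\varpi\to\OO$ of $\OO$-algebras such that $\varphi(a)\neq0$.
\end{lm}

\begin{proof}
1. The rings $A_\varpi$ increase with $|\varpi|$. An element of $K(t)^\times$
is the product of a monomial $ct^m$ and of factors $(1-\alpha t)^{\pm1}$ and
$(1-\beta/t)^{\pm1}$ with $\alpha\in\OO$ and $\beta\in\m$. These factors are
units of $A_\varpi$ as soon as $|\beta|\leqq|\varpi|$. The monomial lies in $R$
if and only if $c\in\m$, or $c\in\OO$ and $m\geqq0$. In both cases it lies
in some $B_\varpi$. Hence the union contains $R\cap K(t)$. It is integrally
closed in $\Omega$ and is dominated by $R$. Since $R$ is a localization of
the integral closure of $R\cap K(t)$, the assertion follows.

2. The element $a$ divides a non-zero element $b$ of $B_\varpi$. Choose
$\tau\in K$ with $|\varpi|<|\tau|<1$ and $b(\tau)\neq0$. The kernel
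$\mathfrak q$ of the evaluation $B_\varpi\to\OO$ at $\tau$ is contained in
$(\m,t,\varpi/t)$. The ring $B_\varpi$ is normal, being the intersection of
$K[t^{\pm1}]$ with the rings of the Gauss valuations of radii $1$ and $|\varpi|$.
By going down, there is a prime ideal $\mathfrak Q$ of $A_\varpi$ above
$\mathfrak q$. A domain integral over $\OO$ and containing it is equal to $\OO$.
Hence $A_\varpi/\mathfrak Q=\OO$, and we take the quotient map as $\varphi$.
\end{proof}

\section{Deformation in characteristic $p$}

\subsection{Twisting by a polynomial}

We show that a suitable twist of any complex has a locally constant Fourier
transform. In one variable, this is the familiar fact that the transform has
no singularity if all the slopes at infinity exceed $1$, cf.\ \cite[Section 2.3]{La2}.
In order to treat the variables one after another, we need a property that
survives the induction.

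\begin{df}\label{dfu}
Let $Y$ and $T$ be schemes of finite type over $k$. We say that
$\M\in D(Y\times_kT)$ is {\rm uniform along} $T$ if the following holds.
For every algebraically closed field $k'\supset k$, every scheme $Y'$ of finite
type over $k'$ and every $k$-morphism $Y'\to Y$, the pull-back of $\M$ to
$Y'\times_kT$ is ULA over $T_{k'}$.
\end{df}

\begin{lm}\label{lmstep}
Let $\M\in D(\A^m\times T)$ be uniform along $T$, where $m\geqq1$.

{\rm 1.} After a linear change of the coordinates $x_1,\ldots,x_m$, there exists
a closed subset $Z\subset\A^m$, finite over $\A^{m-1}$, such that $\M$ is locally
constant outside $Z\times T$.

{\rm 2.} Take coordinates as in {\rm 1}. Set $T_1=T\times\Gm\times\A^1$, with
coordinates $c$ and $\xi$ on the last two factors, and let
${\rm pr}\colon\A^m\times T_1\to\A^{m-1}\times T_1$ be the projection. If $d$ is
sufficiently large and prime to $p$, then
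$$\M_1={\rm pr}_!\bigl(\M\otimes\LL(cx_m^d+\xi x_m)\bigr)$$
is uniform along $T_1$.
\end{lm}

\begin{proof}
1. Apply Definition \ref{dfu} to a geometric generic point $Y'=\Spec k'$ of $\A^m$.
By (A1), the complex $\M$ is locally constant on the geometric generic fiber of
$\A^m\times T\to\A^m$. Hence it is locally constant over the complement of a
hypersurface $Z$. A general linear projection $Z\to\A^{m-1}$ is finite.

2. Let $\bar\M$ be the extension by zero of $\M\otimes\LL(cx_m^d+\xi x_m)$ to
$\A^{m-1}\times\PP^1\times T_1$. The set $Z$ is closed in $\A^{m-1}\times\PP^1$.
Its complement $C$ is a smooth curve over $\A^{m-1}$ containing the section
$\infty$, and each cohomology sheaf $\mathcal H$ of $\M$ is locally constant on
$(C-\infty)\times T$.

Recall the theorem of Deligne--Laumon \cite[Th\'eor\`eme 2.1.1]{La1}, for a
locally constant sheaf on the complement of a section of a smooth relative curve.
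The Swan conductor at the section, computed on the geometric fibers, is a
constructible function on the base. If this function is locally constant, then
the extension by zero is ULA.

By the first assertion, the Swan conductors at $\infty$ of the sheaves
$\mathcal H$ on the geometric fibers over $\A^{m-1}\times T$ are bounded.
Let $d>1$ be prime to $p$ and larger than this bound. Then all the slopes of
$\mathcal H\otimes\LL(cx_m^d+\xi x_m)$ at $\infty$ are equal to $d$, on every
geometric fiber over $\A^{m-1}\times T_1$. By the second assertion, the
restriction of $\bar\M$ to $C\times T_1$ is ULA over $\A^{m-1}\times T_1$.

Now let $Y'\to\A^{m-1}$ be as in Definition \ref{dfu}. We check that the pull-back
of $\bar\M$ to $Y'\times\PP^1\times T_1$ is ULA over $T_{1,k'}$. On
$Y'\times\A^1\times T_1$, this follows from the uniformity of $\M$, since the
twist is locally constant. On the inverse image of $C$, the pull-back is ULA
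over $Y'\times T_1$, and the constant sheaf on $Y'\times T_1$ is ULA over
$T_{1,k'}$. So it follows from (A1). These two open sets cover the scheme.
Taking the direct image along $\PP^1$, we obtain the assertion.
\end{proof}

\begin{pr}\label{prtw}
For every $\F\in D(\A^n_k)$, there exists a polynomial $g\in k[x_1,\ldots,x_n]$
such that $\FT(\F\otimes\LL(cg))$ is locally constant on $\A^n\times\Gm$.
Here $c$ is the coordinate of $\Gm$ and the transform is taken over $\Gm$.
\end{pr}

\begin{proof}
By (A1), the complex $\F$ is uniform along $T=\Spec k$. Apply Lemma \ref{lmstep}
for $m=n,n-1,\ldots,1$. The change of coordinates at the step $m$ involves only
the variables not yet integrated. We obtain linear coordinates $x_1,\ldots,x_n$
and integers $d_1,\ldots,d_n$ such that the direct image with compact support of
$$\F\otimes\LL\Bigl(\sum_i(c_ix_i^{d_i}+\xi_ix_i)\Bigr)$$
on $T=(\Gm\times\A^1)^n$ is uniform along $T$. It is therefore locally constant.
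Set $g=\sum_ix_i^{d_i}$ and restrict to $c_1=\cdots=c_n=c$.
\end{proof}

\subsection{Deformation to a locally constant complex}

Let $t$ be the coordinate of $\A^1$. For polynomials $g(x)$ and $h(\xi)$ over $k$,
define a functor $S=S_{g,h}\colon D(\A^n_k)\to D(\A^n\times\A^1)$ by
\begin{equation}
S(\F)=\LL(-g)\otimes\FT^{-1}\Bigl(\FT\bigl(\F\otimes\LL(g)\bigr)\otimes\LL(th)\Bigr),
\label{eqS}
\end{equation}
where $\FT^{-1}$ is taken over $\A^1$. By base change, we have a functorial
isomorphism $S(\F)|_{t=0}\simeq\F$. If $\F$ is perverse, so is the restriction
of $S(\F)$ to every geometric fiber over $\A^1$.

\begin{thm}\label{thmsm}
Given finitely many complexes $\F\in D(\A^n_k)$, there exist $g$ and $h$ such that
each $S(\F)$ is ULA over $\A^1$ and locally constant on $\A^n\times\Gm$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prtw} to the direct sum of the complexes and set $c=1$.
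We obtain $g$ such that each $\mathcal E=\FT(\F\otimes\LL(g))$ is locally constant.
For every $h$, the complex $\mathcal E\otimes\LL(th)$ is then locally constant on
$\A^n\times\A^1$, and hence ULA over $\A^1$. By Lemma \ref{lmFT}, so is $S(\F)$.
Apply Proposition \ref{prtw} again, this time to the direct sum of the complexes
$\mathcal E$. We obtain $h$ such that each $S(\F)$ is locally constant where $t\neq0$.
\end{proof}

\begin{cor}\label{corbd}
Let $j\colon\A^n\times\Gm\to\A^{n+1}$ be the open immersion and
$i\colon\A^n\to\A^{n+1}$ be the complementary hyperplane. For every perverse
sheaf $\F$ on $\A^n_k$, there exists a locally constant constructible sheaf $\G$
on $\A^n\times\Gm$ such that the nearby cycles complex of $\G[n]$ at $t=0$ is $\F$ and
$$i^*j_*\G[n]\simeq\F\oplus\F(-1)[-1].$$
\end{cor}

\begin{proof}
The complex $j^*S(\F)$ is locally constant with perverse fibers, so it is of
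the form $\G[n]$. By local acyclicity, its nearby cycles complex is $\F$ with the
trivial action of the inertia group $I$. Hence
$i^*j_*\G[n]\simeq\F\otimes R\Gamma(I,\Lambda)$.
\end{proof}

\begin{ex}
{\rm Let $n=1$ and $p\neq2$, and let $\F$ be the skyscraper sheaf at the origin.
We can take $g=0$ and $h=\xi^2$. The geometric fibers of $S(\F)$ over $\Gm$ are
the Gaussians $\LL(-x^2/4t)[1]$. They have rank $1$ and no singularity, while the
fiber at $t=0$ is supported at a point.}
\end{ex}

\section{Lifting to characteristic $0$}

We keep the notation of Section \ref{ssR}. For a local ring $A$ and a polynomial
$f\in A[x_1,\ldots,x_n]$ congruent to $1$ modulo the maximal ideal, let
$U_f\subset\A^n_A$ be the open subscheme where $f$ is invertible. It contains the
closed fiber.

\subsection{Locally constant complexes}

In this subsection, we assume that $K$ has characteristic $0$ and work over $W$.
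Its fraction field is $\Omega$ and its residue field is $L$.

\begin{lm}\label{lmcov}
For every connected finite \'etale Galois covering of $\A^n_L$, there exist
\begin{itemize}
\item[{\rm (1)}] a polynomial $f\equiv1\bmod\mathfrak p$ over $W$ and a finite
\'etale morphism $\pi\colon Y\to U_f$,
\item[{\rm (2)}] a connected component $Y_0$ of $Y_L$ mapped isomorphically onto
$\A^n_L$ by $\pi$,
\item[{\rm (3)}] a torsor $T\to Y$ under a finite group $H$, whose restriction to
$Y_0=\A^n_L$ is connected and dominates the given covering.
\end{itemize}
\end{lm}

\begin{proof}
Take a faithful representation of the Galois group on ${\mathbf F}_p^r$. The
corresponding local system is the sheaf of fixed points of Frobenius on a vector
bundle \cite[Proposition 4.1.1]{Ka}, and the bundle is trivial by the theorem of
Quillen--Suslin. So the local system is represented by the finite \'etale scheme
defined by equations
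$$v_i^p=\sum_ja_{ij}v_j\qquad(i=1,\ldots,r)$$
with $(a_{ij})\in{\rm GL}_r(L[x])$. Lift the $a_{ij}$ to $W[x]$. The lifted equations
define a free $W[x]$-algebra with basis the monomials of degree $<p$ in each $v_i$.
Its discriminant reduces to a non-zero constant. Dividing by a unit of $W$, we obtain
$f\equiv1\bmod\mathfrak p$ such that the algebra is \'etale over $U_f$.

Let $T\to U_f$ be the associated torsor under the symmetric group on $p^r$ letters.
Let $T_0$ be a connected component of $T_L$ and $H$ be its stabilizer. Then $T_0$ is
an $H$-torsor over $\A^n_L$ trivializing the local system. Set $Y=T/H$ and $Y_0=T_0/H$.
\end{proof}

The component $Y_0$ need not lift to a component of $Y$. The next lemma
separates it from the others by means of a sheaf.

\begin{lm}\label{lmkill}
Let $\pi\colon Y\to U_f$ and $Y_0$ be as in Lemma {\rm\ref{lmcov}}. After replacing $f$
by a multiple congruent to $1$, there exists a locally constant sheaf $\mathcal K$ of
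rank $1$ on $Y_\Omega$ such that $\Psi_W\mathcal K$ is isomorphic to $\Lambda$ on $Y_0$
and is $0$ on $Y_L-Y_0$.
\end{lm}

\begin{proof}
The scheme $Y$ is affine. Let $e$ be a function on $Y$ whose reduction is $0$ on $Y_0$
and $1$ on $Y_L-Y_0$. Then $e(1-e)$ is divisible by some non-zero $c\in\mathfrak p$.
Let $\zeta\in K$ be a primitive $p$-th root of unity and set $\lambda=\zeta-1$, so that
$|\lambda|^{p-1}=|p|$. Since the value group is divisible, there exists $b\in W$ with
$$|\lambda|<|b|<1,\qquad|b^pc|<|\lambda^p|.$$
Set $u=1+b^pex_1$. Its norm is congruent to $1$. So, after changing $f$, we may assume
that $u$ is invertible on $Y$. Let $\mathcal K$ be the sheaf on $Y_\Omega$ defined by
the covering $w^p=u$ and a non-trivial character $\mu_p\to\Lambda^\times$.

On the open neighborhood $Y[1/(1-e)]$ of $Y_0$, the function $e$ is divisible by $c$.
Hence $u=1+\lambda^py$ with $y\equiv0\bmod\mathfrak p$. Substituting $w=1+\lambda s$,
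we obtain the equation
$$\frac{(1+\lambda s)^p-1}{\lambda^p}=y.$$
It defines a finite \'etale extension of the covering whose reduction is $s^p-s=0$.
Thus $\mathcal K$ extends to a locally constant sheaf that is trivial on $Y_0$, and
the assertion on $Y_0$ follows.

The morphism $z=ex_1\colon Y\to\A^1_W$ is smooth at the points of $Y_L-Y_0$, since its
reduction there is $x_1\circ\pi$. So it remains to show that the Kummer sheaves of
$w^p=1+b^pz$ attached to the non-trivial characters have no nearby cycles on $\A^1_L$.
Substituting $w=1+bs$, we extend this covering to the finite morphism
$$\rho\colon\A^1_W\to\A^1_W,\qquad
z=s^p+\sum_{i=1}^{p-1}\binom pi b^{i-p}s^i.$$
By $|p|<|b|^{p-1}<1$, its reduction is the universal homeomorphism $z=s^p$. Hence
$\Psi_W\rho_*\Lambda=\rho_*\Psi_W\Lambda=\Lambda$. Where $1+b^pz$ is invertible, the
sheaf $\rho_*\Lambda$ on the generic fiber is the direct sum of the Kummer sheaves of
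all the characters. The trivial character already contributes $\Lambda$, so the
others contribute $0$.
\end{proof}

A $\Lambda$-linear category is called {\em finite} if it has finitely many objects
and morphisms. A full subcategory of $D(\A^n_k)$ with finitely many objects is finite,
by the finiteness theorem \cite{TF}. A $\Lambda$-linear functor from a finite category
to a filtered colimit of $\Lambda$-linear categories factors, up to isomorphism,
through one of them.

\begin{pr}\label{prlc}
Let $\C$ be a finite category and $\alpha\colon\C\to D_{\rm lc}(\A^n_L)$ be a
$\Lambda$-linear functor. Then there exist a polynomial $f\equiv1\bmod\mathfrak p$
over $W$ and a $\Lambda$-linear functor $\beta\colon\C\to D_{\rm lc}(U_{f,\Omega})$
such that $\Psi_W\circ\beta\simeq\alpha$. For each object, its images by $\alpha$ and
by $\beta$ have cohomology in the same degrees.
\end{pr}

\begin{proof}
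By Achinger's theorem \cite{Ac}, the cohomology of a locally constant constructible
sheaf on $\A^n_L$ is that of the fundamental group. By d\'evissage, $D_{\rm lc}(\A^n_L)$
is therefore the colimit of the bounded derived categories $D^b(\Lambda[G])$ of finite
modules, where $G$ runs through the finite quotients of $\pi_1(\A^n_L)$. So $\alpha$
factors through one of them.

Apply Lemmas \ref{lmcov} and \ref{lmkill} to the corresponding covering. The surjection
$H\to G$ and the torsor $T$ define a functor $\tilde\alpha\colon\C\to D_{\rm lc}(Y)$ whose
restriction to $Y_0$ is $\alpha$. Set
$\beta=\pi_*(\tilde\alpha|_{Y_\Omega}\otimes\mathcal K)$. Its values are locally
constant since $\pi$ is finite \'etale, and we have
$$\Psi_W\circ\beta\simeq\pi_*(\tilde\alpha|_{Y_L}\otimes\Psi_W\mathcal K)
\simeq\tilde\alpha|_{Y_0}\simeq\alpha.$$
The assertion on the degrees is clear from the construction.
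\end{proof}

\subsection{Constructible complexes}

From now on, the characteristic of $K$ is again arbitrary.

\begin{thm}\label{thmmain}
Let $\C$ be a full subcategory of $D(\A^n_k)$ with finitely many objects. Then there
exist a polynomial $f\equiv1\bmod\m$ over $\OO$, a $\Lambda$-linear functor
$\sigma\colon\C\to D_{\rm lc}(U_{f,K})$ and a functorial isomorphism
$$\Psi\sigma(\F)\simeq\F\qquad(\F\in\C).$$
If $\F$ is perverse, then $\sigma(\F)$ is a locally constant sheaf placed in degree $-n$.

In particular, every constructible complex on $\A^n_k$ is the closed fiber of a complex
on $\A^n_\OO$ that is ULA over $\OO$.
\end{thm}

\begin{proof}
Take $S=S_{g,h}$ as in Theorem \ref{thmsm} for the objects of $\C$. If $K$ has
characteristic $p$, then $\OO$ contains a coefficient field $k$. Send $t$ to a non-zero
element of $\m$ and let $\sigma(\F)$ be the pull-back of $S(\F)$ to $\A^n_K$. By
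(\ref{eqPsi}), this proves the assertion with $f=1$.

Assume that $K$ has characteristic $0$. Let $\alpha(\F)\in D_{\rm lc}(\A^n_L)$ be the
geometric generic fiber of $S(\F)$. By (\ref{eqPsi}), we have $\Psi_V\alpha(\F)\simeq\F$.
Take $f$ and $\beta$ as in Proposition \ref{prlc}. Since $\mathfrak p\subset R$, the
polynomial $f$ has coefficients in $R$, and $U_f\subset\A^n_R$ contains $\A^n_V$.
Lemma \ref{lmtr} gives functorial isomorphisms
$$\Psi_R\beta(\F)\simeq\Psi_V\Psi_W\beta(\F)\simeq\Psi_V\alpha(\F)\simeq\F.$$
By (A4), we have thus obtained a functor $\gamma$ from $\C$ to the category of ULA
complexes on $U_f$ over $R$, with generic fiber $\beta$ and with closed fiber
the inclusion of $\C$.

By Lemma \ref{lmR}.1 and (A3), the polynomial $f$ and the functor $\gamma$ descend to some
$A=A_\varpi$. The rings $A$ and $R$ have the same fraction field and the same residue
field, so the generic and the closed fibers are unchanged. Hence there exists a non-zero
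$a\in A$ such that every $\gamma(\F)$ is locally constant over $A[1/a]$, with cohomology
in the same degrees as $\beta(\F)$.

Take $\varphi\colon A\to\OO$ with $\varphi(a)\neq0$ as in Lemma \ref{lmR}.2. It induces the
identity on $k$, and $\varphi(f)\equiv1\bmod\m$. The base change of $\gamma(\F)$ by $\varphi$
is a ULA complex on $U_{\varphi(f)}$ with closed fiber $\F$. Its generic fiber
$\sigma(\F)$ is locally constant, and (\ref{eqPsi}) gives the required isomorphism.
If $\F$ is perverse, then $\alpha(\F)$ is concentrated in degree $-n$, and so is $\sigma(\F)$.

For the last assertion, extend $\sigma(\F)$ by zero to $\A^n_K$ and apply (A4).
\end{proof}

In the next two theorems, we use Gabber's affine analog of the proper base change
theorem \cite{Gab}. It says that the restriction to the closed subscheme of an affine
henselian pair preserves the cohomology of torsion sheaves. It also induces an
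equivalence on finite \'etale coverings and hence, by d\'evissage, on $D_{\rm lc}$.

\begin{thm}\label{thmloc}
Let $X$ be a smooth scheme over $\OO$, let $\F\in D(X_k)$ and let $x$ be a closed point
of $X_k$. Then there exist an \'etale morphism $U\to X$, identifying $U_k$ with an open
neighborhood of $x$ in $X_k$, and $\cP\in D_{\rm lc}(U_K)$ such that
$\Psi\cP\simeq\F|_{U_k}$. If $\F$ is perverse, then $\cP$ can be taken to be perverse.
\end{thm}

\begin{proof}
We may assume that $X$ is affine and that $X_k$ is connected of dimension $n\geqq1$.
Let $Z\subset X_k$ be a proper closed subset outside which $\F$ is locally constant.
Write $X_k$ as the complement of a hyperplane $s_0=0$ in a projective variety $\bar X_k$.
Let $s_1,\ldots,s_n$ be general quadratic forms vanishing at $x$. By Bertini's theorem,
their common zero scheme in $\bar X_k$ is finite, reduced, contained in $X_k$ and
disjoint from $Z-\{x\}$. Hence $\pi=(s_1/s_0^2,\ldots,s_n/s_0^2)\colon X_k\to\A^n_k$ is
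finite and is \'etale at the points of $\pi^{-1}(0)$. Moreover, $\F$ is locally constant
near all these points other than $x$.

Consider the distinguished triangle
\begin{equation}
\N\to\pi^*\pi_*\F\to\F\to\N[1].
\label{eqN}
\end{equation}
Over the strict localization of $\A^n_k$ at $0$, the morphism $\pi$ is a trivial covering.
So, on the strict localization at $x$, the second arrow is the projection from the direct
sum of $\F$ and constant complexes. Hence $\N$ is locally constant near $x$.

Apply Theorem \ref{thmmain} to $\pi_*\F$ and lift $\pi$ to a morphism $X\to\A^n_\OO$.
Replacing $X$ by an affine open neighborhood of $x$, we may assume that this morphism is
\'etale with image in $U_f$ and that $\N$ is locally constant. The pull-back $\mathcal Q$ of
$\sigma(\pi_*\F)$ to $X_K$ is locally constant, and $\Psi\mathcal Q$ is the middle term of
(\ref{eqN}).

Let $X^h$ be the henselization of $X$ along $X_k$ and $j\colon X^h_K\to X^h$ be its generic
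fiber. By Gabber's theorem, $\N$ extends to $\tilde\N\in D_{\rm lc}(X^h)$ and we have
$${\rm Hom}(j^*\tilde\N,\mathcal Q)=H^0(X^h,\tilde\N^\vee\otimes j_*\mathcal Q)
={\rm Hom}(\N,\Psi\mathcal Q).$$
Thus the first arrow of (\ref{eqN}) is induced by a morphism $j^*\tilde\N\to\mathcal Q$.
The complex $\tilde\N$ and this morphism are defined on some \'etale neighborhood $U$ of $X_k$
with $U_k=X_k$. The cone $\cP$ is locally constant and satisfies $\Psi\cP\simeq\F$. If $\F$ is
perverse, we can replace $\cP$ by ${}^pH^0(\cP)$, since $\Psi$ is $t$-exact.
\end{proof}

\subsection{$\ell$-adic sheaves}

Let $E$ be a finite extension of ${\mathbf Q}_\ell(\zeta_p)$ with ring of integers $\OO_E$
and maximal ideal $\mathfrak l$. We take $\Lambda=\OO_E/\mathfrak l$. For a local ring $A$ with
residue field $k$, let $\X_A$ be the henselization of $\A^n_A$ along $\A^n_k$.

Assume that the valuation of $K$ has rank $1$. The generic fiber ${\mathbf B}$ of $\X_\OO$ is the
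henselian closed unit polydisc. A locally constant constructible sheaf on ${\mathbf B}$ comes from
the generic fiber of an \'etale neighborhood of $\A^n_k$, so its nearby cycles are defined. For a
lisse $E$-sheaf on ${\mathbf B}$, they are defined by choosing a lattice and reducing it modulo
the powers of $\mathfrak l$.

\begin{thm}\label{thmadic}
For every perverse $E$-sheaf $\F$ on $\A^n_k$, there exists a lisse $E$-sheaf $\G$ on
${\mathbf B}$ such that $\Psi\G[n]\simeq\F$.
\end{thm}

\begin{proof}
Choose an $\OO_E$-model $\F_0$ of $\F$ and take $g$ and $h$ as in Theorem \ref{thmsm} for its
reduction modulo $\mathfrak l$. The formula (\ref{eqS}) makes sense over $\OO_E$ and commutes with
reduction. Local constancy and local acyclicity are stable under extensions, so they hold modulo
every power of $\mathfrak l$. The geometric generic fiber of $S(\F)$ is thus lisse and perverse.
We obtain a lisse $E$-sheaf $\G'$ on $\A^n_L$ with $\Psi_V\G'[n]\simeq\F$. Choose a lattice in
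$\G'$ and let $\G'_m$ be its reduction modulo $\mathfrak l^m$. Let $H$ be the monodromy group of $\G'_1$.

We transfer the sheaves $\G'_m$ to ${\mathbf B}$, for all $m$ at once. Write
$\X^\circ_A=\X_A[1/t]$ and let $j\colon\X_A^\circ\to\X_A$ and $i\colon\A^n_k\to\X_A$ be the
immersions. The ideal generated by $\mathfrak p$ in the ring of $\X_R$ is henselian, and it is
unchanged by inverting $t$ since $t\mathfrak p=\mathfrak p$. The henselian property depends only on
the ideal regarded as a ring without unit \cite{Gab}. So $\X^\circ_R$ is henselian along
$\X^\circ_V$. Consequently, the $H$-torsor on $\X^\circ_V$ trivializing $\G'_1$ extends to
$\X^\circ_R$. By Lemma \ref{lmR}.1, it descends to $U[1/t]$ for some $A=A_\varpi$ and some affine
\'etale neighborhood $U$ of $\A^n_k$ in $\A^n_A$.

Each simple $\Lambda[H]$-module $M$ now defines a locally constant sheaf $\M$ on $U[1/t]$.
By (A4), its base change to $R$ extends to a ULA complex on $U_R$. There are finitely many $M$.
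Hence, by (A3), after enlarging $A$ every $\M$ extends to a complex on $U$ that is ULA over $A$.
Take $\varphi\colon A\to\OO$ with $\varphi(t)\neq0$ as in Lemma \ref{lmR}.2, so that
$\X^\circ_\OO={\mathbf B}$.

Let $A'$ be either of the $A$-algebras $V$ and $\OO$. For a sheaf $\N$ on $\X^\circ_A$ with
pull-back $\N_{A'}$ on $\X^\circ_{A'}$, we have a base change morphism
\begin{equation}
i^*j_*\N\to i^*j_*\N_{A'}=\Psi_{A'}\N_{A'}
\label{eqbc}
\end{equation}
on $\A^n_k$. By Lemma \ref{lmj} applied over $A$ and over $A'$, it is an isomorphism for
$\N=\M$. So it is an isomorphism for every object of the category $\mathcal A$ of sheaves of
$\OO_E$-modules on $\X^\circ_A$ that are successive extensions of the sheaves $\M$. By Gabber's
theorem, it follows that
\begin{equation}
R\Gamma(\X^\circ_A,\N)\to R\Gamma(\X^\circ_{A'},\N_{A'})
\label{eqRG}
\end{equation}
is an isomorphism for $\N\in\mathcal A$. Taking $\N=\Lambda$ in the same argument, we also see
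that $\X^\circ_A$ is connected.

For two simple modules $M_1$ and $M_2$, the sheaves ${\mathcal E}xt^q_{\OO_E}(\M_1,\M_2)$ are
isomorphic to $\M_1^\vee\otimes_\Lambda\M_2\in\mathcal A$ for $q=0,1$ and vanish otherwise. Their
formation commutes with pull-back. By (\ref{eqRG}) and d\'evissage, the pull-back to $\X^\circ_V$
preserves all the Ext groups between objects of $\mathcal A$. Hence it is fully faithful and its
essential image is stable under extensions.

The sheaves $\G'_m$ are successive extensions of $\G'_1$. Therefore the projective system
$(\G'_m|_{\X^\circ_V})$ is the pull-back of a projective system $(\G_m)$ in $\mathcal A$. Since
$\X^\circ_A$ is connected, the latter is a lisse $\OO_E$-sheaf. Let $\G$ be the $E$-sheaf defined
by its pull-back to ${\mathbf B}$. The isomorphisms (\ref{eqbc}) for $A'=\OO$ and $A'=V$ give
isomorphisms $\Psi\G_{m,\OO}\simeq\Psi_V\G'_m$ compatible with $m$. Thus
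$\Psi\G[n]\simeq\Psi_V\G'[n]\simeq\F$.
\end{proof}

\subsection{Obstructions}

We return to finite coefficients. The following examples show that Theorem \ref{thmloc} cannot
be made global and that its smoothness assumption cannot be dropped, even if we allow all
constructible complexes on the generic fiber. In both, we use that a perverse sheaf in the
essential image of $\Psi$ is the image of a perverse sheaf, by $t$-exactness.

\begin{ex}\label{exproj}
{\rm Assume that $K$ has characteristic $0$. Since the moduli stack of curves is smooth over
${\mathbf Z}$, there is a smooth projective curve $C$ of genus $3$ over $\OO$ such that $C_k$ is
hyperelliptic and $C_K$ is not. Its symmetric square $X$ is a smooth projective surface over $\OO$.
The generic fiber $X_K$ embeds in the Jacobian of $C_K$. Hence every perverse sheaf $\cP$ on $X_K$
satisfies $\chi(X_K,\cP)\geqq0$, by \cite{FK} and, for finite coefficients, \cite{BSS}. By proper
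base change, $\chi(X_k,\Psi\cP)\geqq0$. On the other hand, the hyperelliptic pencil is a projective
line in $X_k$, and the perverse sheaf $\Lambda_{\PP^1}[1]$ has Euler characteristic $-2$. So it is
not in the essential image of $\Psi\colon D(X_K)\to D(X_k)$.}
\end{ex}

\begin{ex}\label{exnode}
{\rm Let $X=\Spec\OO[x,y]/(xy-\varpi)$ with $0\neq\varpi\in\m$, and let $\F$ be the constant sheaf
on one branch of $X_k$, placed in degree $-1$. Suppose that $\Psi\cP\simeq\F|_{U_k}$ for a perverse
sheaf $\cP$ on the generic fiber of an \'etale neighborhood $U$ of the node. The stalk of
$H^{-1}(\F)$ at the node is non-zero. So, after shrinking $U$, there is a non-zero morphism
$\Lambda[1]\to\cP$. Since $X$ is normal, we may assume that $U_K$ is connected. Then $\Lambda[1]$ is
a simple perverse sheaf and the morphism is injective. It follows that $\Psi\Lambda[1]$ is a
subobject of $\F|_{U_k}$. This is impossible, since $\Psi\Lambda$ is non-zero on both branches.}
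\end{ex}

\end{document}
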